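# Nonlinear Stability and Instability of Plasma Sheaths at the Bohm Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sheaths for the Vlasov–Poisson system on a half-line with an absorbing wall, allowing equality in the kinetic Bohm criterion. For a sheath of any amplitude, we prove that the absence of growing and neutral modes implies nonlinear asymptotic stability, and that a growing mode implies nonlinear instability. At small wall potential, a sheath is stable if and only if its end state satisfies the Penrose condition. For Boltzmann electrons and any prescribed wall potential, sheaths at the Bohm threshold are stable if the ions are Penrose stable and sufficiently cold.

*Keywords:* Vlasov–Poisson system, sheath, marginal Bohm criterion, Penrose condition.

*2020 Mathematics Subject Classification:* 35Q83, 35B35, 35B40, 76X05.

## 1. Introduction

A plasma shields itself from a negatively charged wall by a layer of positive space charge, the *sheath*. Bohm [2] found that a stationary layer requires the ions to arrive at least at the acoustic speed. In the asymptotic theory of the plasma in front of the layer, this criterion is generally attained with *equality* [12]. The threshold case is therefore of particular physical interest.

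For the Euler–Poisson system, small sheaths were shown to be stable by Suzuki [14] and by Nishibata–Ohnawa–Suzuki [9]. The latter work reaches the threshold by means of algebraic weights; see also [4]. We consider the kinetic model

$$
\begin{gathered}
\partial_tF+\xi_1\partial_xF+\partial_x\Phi\,\partial_{\xi_1}F=0,\qquad
\partial_{xx}\Phi=\int_{\mathbb R^3}F\,d\xi-n_e(\Phi),\\
F|_{t=0}=F_0,\qquad F|_{x=0,\ \xi_1>0}=0,\qquad \Phi|_{x=0}=\Phi_b>0,\qquad
\lim_{x\to\infty}(F,\Phi)=(F_\infty,0),
\end{gathered}\tag{1.1}
$$

where $x>0$ and $\xi=(\xi_1,\xi')\in\mathbb R^3$. Here $F$ is the ion distribution and $-\Phi$ is the potential. The electron density $n_e\in C^2(\mathbb R)$ satisfies $n_e(0)=1$, $n_e'(0)=-1$ and $n_e'<0$. Boltzmann electrons correspond to $n_e(\Phi)=e^{-\Phi}$. The kinetic Bohm criterion is

$$B:=\int_{\mathbb R^3}\xi_1^{-2}F_\infty\,d\xi\le1 .$$

Let us recall what is known about (1.1). Suzuki–Takayama [15] settled the stationary problem, including the case $B=1$. Suzuki–Takayama–Zhang [16] proved asymptotic stability in an exponentially weighted space. They assumed that $B<1$, that $\Phi_b$ is small, and that $F_\infty$ is a truncated Maxwellian which is very cold or very fast. They also showed that ions moving away from the wall make the weighted norm grow. On a bounded interval, Badsi [1] obtained stability estimates under the strict criterion and a smallness condition on the injected ions. We know of no earlier kinetic stability result for $B=1$.

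In this paper we treat the whole range $B\le1$ and general end states. We reduce nonlinear stability at any amplitude to an eigenvalue problem. We then solve that problem for small amplitudes, and for cold ions at the threshold and arbitrary amplitude.

Several ideas come from elsewhere. Weights that exploit convection are used in [9, 10, 16]. The combination of characteristics with a linear equation for the field follows the approach to Landau damping in [6]. The passage from a growing mode to nonlinear instability follows Guo–Strauss [5].

Section 2 states the results, and Section 3 reduces the nonlinear theorems to four propositions. Section 4 contains preliminary estimates. The propositions are proved in Sections 5–8. Section 9 treats large amplitudes.

**Notation.** We write $\langle x\rangle=1+|x|$ and $\|u\|_s=\|\langle x\rangle^su\|_{L^2}$. The corresponding weighted spaces are $L^2_s$ and $H^k_s$. A function is *rapidly decreasing* if it belongs to $H^2_s$ for every $s$. We set

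$$|f|_k=\sup_{x\ge0,\ \xi}\ \langle x\rangle^{10}\langle\xi\rangle^6\sum_{i+j\le k}|\partial_x^i\partial_{\xi_1}^jf|,\qquad 
\Sigma=\{\lambda\in\mathbb C\setminus\{0\}:\operatorname{Re}\lambda\ge0\}.$$

We often use Hardy's inequalities: $\|\int_x^\infty u\|_s\le C\|u\|_{s+1}$ for $s>-1/2$, and $\|\int_0^xu\|_s\le C\|u\|_{s+1}$ for $s<-1/2$.

## 2. Main Results

Define

$$V(\Phi)=\int_0^\Phi\Big(\int_{\mathbb R^3}\frac{|\xi_1|F_\infty\,d\xi}{\sqrt{\xi_1^2+2\varphi}}-n_e(\varphi)\Big)d\varphi .$$

The following assumptions are in force throughout.

- **(A1)** $F_\infty\ge0$ is a Schwartz function of integral one, supported in $\{\xi_1\le-r\}$ for some $r>0$.
- **(A2)** $B\le1$. If $B=1$, then $V'''(0)=3\int\xi_1^{-4}F_\infty\,d\xi-n_e''(0)>0$.
- **(A3)** $V>0$ on $(0,\Phi_b]$.

Since $V'(0)=0$ and $V''(0)=1-B$, condition (A3) holds for small $\Phi_b$. For Boltzmann electrons, Jensen's inequality shows that (A1) and $B\le1$ imply (A2) and (A3) for every $\Phi_b$.

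Put $G(E,\xi')=F_\infty(-\sqrt{2E},\xi')$ for $E>0$, extend it by zero, and let $\bar G=\int G\,d\xi'$.

**Proposition 2.1** ([15]). *Problem (1.1) has a stationary solution, the sheath, given by*

$$\partial_x\Phi^s=-\sqrt{2V(\Phi^s)},\quad\Phi^s(0)=\Phi_b,\qquad F^s=G(E,\xi')1_{\xi_1<0},\quad E=\tfrac12\xi_1^2-\Phi^s(x).$$

The speed of an ion of energy $E$ and its transit time from $y$ to $x$ are

$$w(x,E)=\sqrt{2(E+\Phi^s(x))},\qquad\tau(x,y,E)=\int_x^y\frac{dz}{w(z,E)} .$$

In the linearized Vlasov equation, a perturbation $e^{\lambda t}\varphi(x)$ of $\Phi^s$ produces the perturbation $e^{\lambda t}\partial_EG\int_x^\infty e^{-\lambda\tau}\varphi'(y)\,dy$ of $F^s$. The linearized Poisson equation becomes $\mathcal L_\lambda\varphi=0$, where

$$\mathcal L_\lambda\varphi=\varphi''+n_e'(\Phi^s)\varphi-\int_x^\infty N_\lambda(x,y)\varphi'(y)\,dy,\qquad
N_\lambda=\int\frac{\bar G'(E)e^{-\lambda\tau}}{w(x,E)}\,dE. \tag{2.1}$$

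**Definition 2.2.** A number $\lambda\in\Sigma$ is an *eigenvalue* if $\mathcal L_\lambda\varphi=0$, $\varphi(0)=0$ has a nonzero rapidly decreasing solution. The sheath is *spectrally stable* if there is no eigenvalue. The end state satisfies the *Penrose condition* [11] if

$$P(z):=\int_{\mathbb R^3}\frac{F_\infty(\xi)}{(\xi_1-z)^2}\,d\xi\notin(1,\infty)\quad\text{for all }z\notin\mathbb R .$$

The Penrose condition says that the homogeneous plasma has no exponentially growing plane wave. No strict version of it is needed.

By a solution of (1.1) we mean a classical solution such that, on compact time intervals, $|F-F^s|_1$ is bounded and $\operatorname{supp}F\subset\{\xi_1\le-c\}$ for some $c>0$.

**Theorem 2.3** (Nonlinear stability). *Suppose that the sheath is spectrally stable, and let $r_0\in(0,r]$. There exist $\varepsilon_0,C>0$ such that if $0\le F_0\in C^1$ and*

$$\operatorname{supp}F_0\subset\{\xi_1\le-r_0\},\qquad\varepsilon:=|F_0-F^s|_1\le\varepsilon_0,$$

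*then (1.1) has a unique global solution. It is supported in $\{\xi_1\le-r_0/2\}$ and satisfies*

$$\langle\xi\rangle^6|F-F^s|+\sum_{k=0}^2|\partial_x^k(\Phi-\Phi^s)|\le\frac{C\varepsilon}{(1+x)(1+t+x^3)} .$$

**Theorem 2.4** (Nonlinear instability). *Suppose that there is an eigenvalue with positive real part. Then there exist $c>0$, a point $(x_0,\xi_0)$, times $T_n$, and nonnegative solutions $F^n$ on $[0,T_n]$ such that*

$$\operatorname{supp}F^n(0)\subset\{\xi_1\le-r/2\},\qquad|F^n(0)-F^s|_1\to0,\qquad|F^n-F^s|(T_n,x_0,\xi_0)\ge c .$$

**Theorem 2.5** (Eigenvalues).

1. *If the Penrose condition fails, there is an eigenvalue with positive real part, whatever the value of $\Phi_b$.*
2. *If the Penrose condition holds, there is $\Phi_*=\Phi_*(F_\infty,n_e)>0$ such that the sheath is spectrally stable for $\Phi_b\le\Phi_*$.*
3. *Let $n_e(\Phi)=e^{-\Phi}$. For every $\Phi_b>0$ there is $\delta>0$ with the following property. If $B=1$, the Penrose condition holds, and $\operatorname{supp}F_\infty\subset\{|\xi_1+1|\le\delta\}$, then the sheath is spectrally stable.*

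Thus a small sheath with $B\le1$ is nonlinearly stable exactly when the Penrose condition holds.

**Remark 2.6.** The Penrose condition holds if $\bar F=\int F_\infty\,d\xi'$ satisfies $(\xi_1-v)\bar F'\le0$ for some $v$. Indeed, if $P(z)$ is real and $z$ is not, then $P(z)=\int(\xi_1-v)\bar F'|\xi_1-z|^{-2}d\xi_1\le0$. So part 2 covers the truncated Maxwellians of [16] with a monotone cut-off, at every temperature and drift allowed by $B\le1$. Our norms differ from those of [16].

We do not decide whether all large sheaths with warm Penrose stable ions are spectrally stable. Nor do we treat ions with $\xi_1\ge0$.

## 3. Reformulation and Reduction

The perturbations $f=F-F^s$ and $\phi=\Phi-\Phi^s$ satisfy

$$\partial_tf+\xi_1\partial_xf+\partial_x\Phi\,\partial_{\xi_1}f=-\phi_x\,\partial_{\xi_1}F^s,\tag{3.1}$$

$$\phi_{xx}+n_e(\Phi^s+\phi)-n_e(\Phi^s)=n:=\int f\,d\xi,\qquad\phi(t,0)=0,\tag{3.2}$$

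and $n_t+\partial_x\int\xi_1f\,d\xi=0$. We set

$$Y=|\phi|+|\phi_x|+|\phi_{xx}|+|\phi_{xt}|,\qquad\ell=(2+t+x^3)^{1/3},\qquad\omega=1+|\lambda|\langle x\rangle^3 .$$

When $B=1$, long acoustic waves are at rest relative to the wall, and they disperse on the scale $x\sim t^{1/3}$. On this scale the sheath acts as the potential $12/x^2$, however small $\Phi_b$ may be. The weights $\ell$ and $\omega$ are adapted to this scaling.

**Proposition 3.1.** *Let $f_0\in C^1$, let $\operatorname{supp}F_0\subset\{\xi_1\le-r_0\}$, and let $|f_0|_1$ be small. There is a unique local solution. For $j\le1$ and $k\le2$, the function $\partial_t^j\partial_x^k\phi$ is continuous and bounded by $C|f(t)|_1\langle x\rangle^{-10}$. There is $\delta_*>0$ such that the solution continues, with support in $\{\xi_1\le-r_0/2\}$, as long as $\langle x\rangle^4Y\le\delta_*$.*

Let $\gamma_*$ be the supremum of the real parts of the eigenvalues, with $\gamma_*=0$ if there are none.

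**Proposition 3.2.** *(a) We have $\gamma_*<\infty$. For $s>0$ and $\operatorname{Re}\lambda>\gamma_*$, the operator $\mathcal L_\lambda:H^2_s\cap H^1_0\to L^2_s$ is invertible. Its inverse is analytic in $\lambda$ and bounded on $\{\operatorname{Re}\lambda\ge\sigma\}$ for each $\sigma>\gamma_*$.*

*(b) If the sheath is spectrally stable and $0<p<7/2$, then*

$$\|\omega\varphi'\|_p\le C\|\omega\mathcal L_\lambda\varphi\|_{p+1}\qquad\text{for all }\lambda\in\Sigma,\ \varphi\in H^2_{p+3}\cap H_0^1 .$$

**Proposition 3.3.** *In the setting of Theorem 2.3, there exist $\delta,C>0$ independent of $T$ with the following property. If $\varepsilon\le\delta$ and $\langle x\rangle\ell^3Y\le\delta$ on $[0,T]$, then $\langle x\rangle\ell^3(Y+\langle\xi\rangle^6|f|)\le C\varepsilon$ on $[0,T]$.*

For the instability, choose an eigenvalue $\lambda$ with $\gamma:=\operatorname{Re}\lambda>\gamma_*/2$ and an eigenfunction with $\operatorname{Re}\varphi\not\equiv0$. For $\xi_1<0$ and $E\ge r^2/4$, put

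$$
\begin{gathered}
\phi^1=\operatorname{Re}(e^{\lambda t}\varphi),\qquad d^1=\int_x^\infty\phi^1_x(t-\tau,y)\,dy,\\
f^1=d^1\partial_EG,\qquad F_0=G(E+\varepsilon d^1|_{t=0},\xi').
\end{gathered}\tag{3.3}
$$

Set $f^1=F_0=0$ elsewhere. Then $|f_0-\varepsilon f^1(0)|_1\le C\varepsilon^2$. The linearized Poisson equation shows that $f^1(0)\not\equiv0$.

**Proposition 3.4.** *There exist $C_*,\eta_0,C>0$ such that, for the data (3.3), the following holds. If $\varepsilon e^{\gamma T}\le\eta_0$ and $\langle x\rangle^4Y\le2C_*\varepsilon e^{\gamma t}$ on $[0,T]$, then on $[0,T]$*

$$\langle x\rangle^4Y\le C_*\varepsilon e^{\gamma t},\qquad\langle x\rangle^4\langle\xi\rangle^6|f-\varepsilon f^1|\le C\varepsilon^2e^{2\gamma t}.$$

*The first inequality holds at $t=0$ for all small $\varepsilon$.*

*Proof of Theorem 2.3.* By Proposition 3.1, $\sup_x\langle x\rangle\ell^3Y$ is continuous in time and is initially $O(\varepsilon)$. We may take $\delta\ll\delta_*$. For small $\varepsilon$, Proposition 3.3 prevents this quantity from reaching $\delta$. Hence the solution is global and satisfies the stated bound. ∎

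*Proof of Theorem 2.4.* Fix a small $\eta\le\eta_0$. Choose $T_n\to\infty$ with $e^{iT_n\operatorname{Im}\lambda}=1$, and take $\varepsilon=\eta e^{-\gamma T_n}$. By Propositions 3.1 and 3.4, the solution exists on $[0,T_n]$ and $|f(T_n)-\eta f^1(0)|\le C\eta^2$. Evaluate this at a point where $f^1(0)\ne0$. ∎

## 4. Preliminary

### 4.1. Estimates on the sheath

Put $g=-\partial_x\Phi^s>0$ and $W=V''(\Phi^s)$, so that $g''=Wg$. If $B<1$, then $\Phi^s$, $g$ and $g'$ decay exponentially. If $B=1$, then $\Phi^s\sim12/(V'''(0)x^2)$, and

$$c\langle x\rangle^{-3}\le g\le C\langle x\rangle^{-3},\qquad|g'|\le C\langle x\rangle^{-4},\qquad\lim_{x\to\infty}x^2W=12.\tag{4.1}$$

In both cases $\Phi^s+|W-1+B|\le C\langle x\rangle^{-2}$. Integrating by parts in (2.1) gives

$$\mathcal L_\lambda\varphi=\varphi''-W\varphi-\lambda\int_x^\infty A_\lambda(x,y)\varphi(y)\,dy,\qquad
A_\lambda=\int\frac{\bar G'(E)e^{-\lambda\tau}\,dE}{w(x,E)w(y,E)}.\tag{4.2}$$

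The equation $\mathcal L_\lambda\varphi=0$ is of Volterra type, so a solution on $(a,\infty)$ extends uniquely to the left. A superscript $\infty$ will indicate that $\Phi^s$ is replaced by $0$. We note that

$$A^\infty_0=c_0:=2\int|\xi_1|^{-3}F_\infty\,d\xi=-P'(0).$$

**Lemma 4.1.** *For $\lambda\in\Sigma$, $y\ge x$ and $j\ge0$,*

$$|N_\lambda|+|A_\lambda|+\langle x\rangle^2|A_\lambda-A_\lambda^\infty|\le C_j(1+|\lambda|(y-x))^{-j}.\tag{4.3}$$

*Consequently, for every nondecreasing weight $\varpi>0$ and every $a\ge0$,*

$$\|\langle x\rangle^2\varpi(\mathcal L_\lambda-\mathcal L^\infty_\lambda)\varphi\|_{L^2(a,\infty)}\le C\|\varpi\varphi\|_{L^2(a,\infty)}.\tag{4.4}$$

*Proof.* On $E\ge r^2/2$, the function $\tau/(y-x)$ has bounded $E$-derivatives, and its first derivative is at most $-cE^{-3/2}$. Since $\bar G$ is Schwartz, repeated integration by parts in $E$ bounds $N_\lambda$ and $A_\lambda$. For the difference, replace $\Phi^s$ by $\theta\Phi^s$ and differentiate in $\theta\in[0,1]$. This costs a factor $C\Phi^s(x)(1+|\lambda|(y-x))$. Young's inequality gives (4.4). ∎

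### 4.2. Elliptic estimates

**Lemma 4.2.** *Let $c\le a(x)\le C$, and let $\varpi>0$ satisfy $\varpi(x)\le C\langle x-y\rangle^{10}\varpi(y)$. The bounded solution of $u''-au=n+j'$, $u(0)=0$ satisfies*

$$\sup\varpi(|u|+|u'|)\le C\sup\varpi(|n|+|j|).$$

*If $j=0$, then also $\|u\|_{H^2_s}\le C_s\|n\|_s$.*

*Proof.* If $j=0$, the maximum principle gives $|u(x)|\le C\int e^{-\sqrt c|x-y|}|n(y)|\,dy$. The equation and interpolation control the derivatives. In general, subtract the solution of $v''-v=j'$, $v(0)=0$. Its explicit formula gives $|v|+|v'|\le C|j|+C\int e^{-|x-y|}|j(y)|\,dy$. ∎

If $|\phi|\le1$, we may apply the lemma to (3.2) and to its time derivative. This yields

$$\sup_x\varpi Y\le C\sup_{x,\xi}\varpi\langle\xi\rangle^6|f|.\tag{4.5}$$

### 4.3. The dispersion relation

We have $\mathcal L^\infty_\lambda e^{-\mu x}=\Delta(\mu,\lambda)e^{-\mu x}$, where

$$\Delta(\mu,\lambda)=\mu^2-1+P(\lambda/\mu).$$

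The function $P$ is the Cauchy transform of the Schwartz function $\bar F'$. It is therefore analytic and bounded off $(-\infty,-r]$, and it tends to zero at infinity. Set

$$\kappa=\min\{1,|\lambda|^{1/3}\}\ \text{ if }B=1,\qquad\kappa=1\ \text{ if }B<1 .$$

**Lemma 4.3.** *(a) For $\lambda\in\Sigma$, the function $\Delta(\cdot,\lambda)$ has a simple zero $\mu_\lambda$ such that $\operatorname{Re}(\lambda/\mu_\lambda)>0$ and $c\kappa\le\operatorname{Re}\mu_\lambda\le|\mu_\lambda|\le C\kappa$.*

*(b) Under the Penrose condition, $|\Delta(\mu,\lambda)|\ge c\,(\operatorname{Re}\mu)|\mu-\mu_\lambda|$ for all $\lambda\in\Sigma$ and $\operatorname{Re}\mu>0$.*

*Proof.* (a) For $z\in\Sigma$ we have $|P(z)|<B\le1$. Thus $m=\sqrt{1-P}$ has positive real part there. Put $\psi(z)=zm(z)$. For $y>0$ we have $\operatorname{Im}P(iy)<0$, and so $\operatorname{Re}\psi(\pm iy)<0$. Also $\psi(0)=0$ and $\psi(z)\sim z$ at infinity. By the argument principle, $\psi-\lambda$ has exactly one zero $z_\lambda$ in the right half-plane, and it is simple. Take $\mu_\lambda=m(z_\lambda)=\lambda/z_\lambda$.

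This function is continuous on $\Sigma$. It tends to $1$ as $\lambda\to\infty$ and to $\sqrt{1-B}$ as $\lambda\to0$. If $B=1$, write $1-P(z)=zq(z)$, where $q$ is analytic near $0$ and $q(0)=c_0$. Then $\mu_\lambda^3=\lambda q(z_\lambda)$ and $|\arg\mu_\lambda|\le\pi/4$. The bounds follow.

(b) By the Penrose condition and the open mapping theorem, $1-P$ omits $(-\infty,0]$ on $\mathbb C\setminus(-\infty,0]$. Hence $m$ extends to this slit plane with $\operatorname{Re}m>0$. With $z=\lambda/\mu$,

$$\Delta=(\mu+m(z))(\mu-m(z)),\qquad\mu-m(z)=\frac{\lambda-\psi(z)}z.\tag{4.6}$$

In the open second quadrant, $\arg\psi=\arg z+\arg m$ is a bounded harmonic function smaller than $3\pi/2$. Its lower limits on the two boundary rays are at least $\pi/2$, strictly so on the imaginary axis. The maximum principle gives $\operatorname{Re}\psi<0$ in this quadrant.

Suppose that $|\Delta|/((\operatorname{Re}\mu)|\mu-\mu_\lambda|)\to0$ along a sequence. Then $\mu$ is bounded and $\Delta\to0$. By conjugation and extraction, we may assume that $\operatorname{Im}z\ge0$ and $z\to z_*\in\mathbb C\cup\{\infty\}$.

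*Case 1: $z_*=\infty$, or $z_*\in\Sigma$, or $z_*=0$ and $B<1$.* Both $\mu$ and $\mu_\lambda$ tend to $m(z_*)$. Near this point, $\Delta(\cdot,\lambda)$ converges uniformly to a function with a simple zero there. So $\Delta/(\mu-\mu_\lambda)$ has a nonzero limit, which is a contradiction.

*Case 2: $\operatorname{Re}z_*<0$.* Hopf's lemma, applied to the positive harmonic functions $\operatorname{Re}m$ and $-\operatorname{Re}\psi$, bounds both from below by $c\operatorname{Im}z$ near $z_*$. Since $\pi/2<\arg z\le\pi/2+|\arg\mu|$, we have $\operatorname{Im}z\ge|z|\operatorname{Re}\mu/|\mu|$. Both factors of $\Delta$ in (4.6) thus have modulus at least $c\operatorname{Re}\mu/|\mu|$. One of them has modulus at least $|\mu|$. Hence $|\Delta|\ge c\operatorname{Re}\mu$, a contradiction.

*Case 3: $z_*=0$ and $B=1$.* Write $\mu=\kappa\nu$ and $\lambda=\kappa^3\hat\lambda$. The quotient equals

$$\frac{|\nu^3-\hat\lambda q(z)|}{|\nu|\,(\operatorname{Re}\nu)\,|\nu-\mu_\lambda/\kappa|}.$$

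Along a subsequence, $\nu\to\nu_*$ with $\nu_*^3=c_0\lim\hat\lambda$. Only one cube root has positive real part. It is the limit of $\mu_\lambda/\kappa$, and it is excluded as in Case 1. Otherwise $\hat\lambda\to i$, $\arg\mu\to-\pi/2$, and $\arg m(z)\to\pi/2$. Then $|\mu-m|\ge|\mu|\ge c|\mu-\mu_\lambda|$ and $|\mu+m|\ge\operatorname{Re}\mu$. This is again a contradiction. ∎

## 5. Time-local Solvability

*Proof of Proposition 3.1.* There is $\delta_1>0$ such that, for $|n|\le2\delta_1$, the constants $\pm1$ are super- and subsolutions of (3.2). Hence (3.2) has a solution with $|\phi|\le1$, which is unique among bounded functions. Lemma 4.2 with $\varpi=\langle x\rangle^{10}$ bounds $\phi$, $\phi_x$ and $\phi_{xx}$ in terms of $n$. It does the same for differences of solutions.

Now solve (3.1) by characteristics for a given field. The support remains in $\{\xi_1<0\}$ for a short time. There the characteristics do not come from the wall, and $\langle x\rangle$ decreases along them. Gronwall's inequality gives, for $k=0,1$,

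$$|f(t)|_k\le Ce^{Ct}\Big(|f_0|_k+\int_0^t\sup_x\langle x\rangle^{10}(|\phi_x|+|\phi_{xx}|)\,dt'\Big).\tag{5.1}$$

For two fields and the same initial data, we similarly have

$$|f-\tilde f|_0\le Ce^{Ct}\int_0^t(1+|\tilde f|_1)\sup_x\langle x\rangle^{10}|\phi_x-\tilde\phi_x|\,dt'.$$

Moreover, $|\partial_t\int f\,d\xi|\le C|f|_1\langle x\rangle^{-10}$. Suppose that $|\int f_0\,d\xi|\le\delta_1$. Then $n\mapsto\int f\,d\xi$ is a contraction on the set of continuous functions with $|n|\le2\delta_1$ and $\langle x\rangle^{10}|n|\le C|f_0|_1$. The time of existence depends only on $r_0$ and on a bound for $|f_0|_1$. This proves existence and uniqueness. Differentiating (3.2) in time gives the bounds on $\phi_t$.

Suppose that $\langle x\rangle^4Y\le\delta_*\ll1$. Then $|n|\le\delta_1$. Since $\partial_x\Phi^s<0$, an ion loses at most $\delta_*\int\langle x\rangle^{-4}dx$ of its kinetic energy, so the support stays in $\{\xi_1\le-r_0/2\}$. Finally, (5.1) and (4.5) bound $|f|_1$ on finite time intervals. The solution therefore continues. ∎

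## 6. The Linearized Problem

### 6.1. Estimates far from the wall

In the next lemma, $\|\cdot\|$ is the norm of $L^2(a,\infty)$.

**Lemma 6.1.** *Let $\lambda\in\Sigma$ and $\iota\in\{0,1\}$. Suppose that*

$$|\Delta(\mu,\lambda)|\ge c\,(\operatorname{Re}\mu)^\iota|\mu-\mu_\lambda|\quad\text{for }\operatorname{Re}\mu>0.\tag{6.1}$$

*For $s>0$ there are $M,C\ge1$, which depend on $\lambda$ only through $c$, such that*

$$\|x^s\varphi'\|+\kappa\|x^s\varphi\|\le C\|x^{s+\iota}\mathcal L_\lambda\varphi\|+C\kappa^{1/2}a^s|\varphi(a)|\tag{6.2}$$

*for $a\ge M/\kappa$ and $\varphi\in H^2_s(a,\infty)$. Every nonzero $H^2$ solution of $\mathcal L_\lambda\varphi=0$ is rapidly decreasing and satisfies*

$$\varphi(b+x)/\varphi(b)\to e^{-\mu_\lambda x}\quad\text{in }H^1_2(\mathbb R_+)\text{ as }b\to\infty.\tag{6.3}$$

*Proof.* Let $\varphi\in H^2(a,\infty)$. Put $u=\varphi'+\mu_\lambda\varphi$, $h=\mathcal L_\lambda^\infty\varphi$ and $I_j=[2^ja,2^{j+1}a)$. We claim that

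$$\|u\|_{L^2(I_i)}\le C\sum_{j\ge i}(2^ja)^\iota\|h\|_{L^2(I_j)}.\tag{6.4}$$

First let $\varphi$ vanish for large $x$, and extend it to $\mathbb R$ with compact support. Under the transform $\int e^{\mu x}(\cdot)\,dx$, the function $u$ is obtained from $h$ by the multiplier $(\mu_\lambda-\mu)/\Delta$. This multiplier is analytic and bounded by $C(\operatorname{Re}\mu)^{-\iota}$ in the right half-plane. By the Paley–Wiener theorem, the contribution of $h1_{I_j}$ vanishes to the right of $I_j$, and that of $h1_{x<a}$ vanishes for $x>a$. Plancherel's theorem on the line $\operatorname{Re}\mu=(2^ja)^{-1}$ gives (6.4).

For general $\varphi$, apply this to $\chi(x/R)\varphi$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The commutator with $\mathcal L^\infty_\lambda$ is supported in $x\le2R$. By (4.3), its norm is at most $C_\lambda R^{-1}\|\varphi\|_{H^1(R,\infty)}$. Its contribution to (6.4) therefore vanishes as $R\to\infty$.

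Since $s>0$, summing (6.4) gives

$$\|x^su\|\le C\|x^{s+\iota}\mathcal L_\lambda^\infty\varphi\|.\tag{6.5}$$

If $\varphi\in H^2_s$, multiply the definition of $u$ by $x^{2s}\bar\varphi$ and integrate. For large $M$ this yields

$$\kappa\|x^s\varphi\|\le C\|x^su\|+C\kappa^{1/2}a^s|\varphi(a)|.\tag{6.6}$$

By (4.4), $\|x^{s+\iota}(\mathcal L_\lambda-\mathcal L^\infty_\lambda)\varphi\|\le CM^{-1}\kappa\|x^s\varphi\|$. This term can be absorbed, and (6.2) follows.

Now let $\mathcal L_\lambda\varphi=0$. If $\varphi\in L^2_s$ with $s\ge0$, then (4.4) and (6.5) give $u\in L^2_{s+1}$, and hence $\varphi\in L^2_{s+1}$. So $\varphi$ is rapidly decreasing. By (6.2) and uniqueness of the extension to the left, $\varphi(b)\ne0$ for large $b$.

Finally, fix $a$ and apply (6.5) and (6.6) with $s=2$ to $\varphi_b=\varphi(\cdot+b-a)$. Using (4.4), we obtain for large $b$

$$\|x^2(\varphi_b'+\mu_\lambda\varphi_b)\|\le Cb^{-1}\|x^2\varphi_b\|\le C_\lambda b^{-1}|\varphi(b)|.$$

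This proves (6.3). ∎

**Lemma 6.2.** *Let $\operatorname{Re}\lambda>0$. If $\Delta(\cdot,\lambda)$ has a zero $\mu_1\ne\mu_\lambda$ with $\operatorname{Re}\mu_1\ge0$, then $\lambda$ lies in the closure of the set of eigenvalues.*

*Proof.* Suppose that $\operatorname{Re}\mu_1=0$. Since $\Delta(0,\lambda)=-1$, the number $z=\lambda/\mu_1$ is finite and nonreal. As $P$ is open near $z$, we can move $\mu_1$ slightly to the right and adjust $z$, and hence $\lambda$, so that $\Delta$ still vanishes. We may therefore assume that $\operatorname{Re}\mu_1>0$.

Put $\mu_2=\mu_\lambda$. Choose $\beta\in(0,\min_i\operatorname{Re}\mu_i)$ such that $\Delta\ne0$ on the line $\operatorname{Re}\mu=\beta$. Then $\mathcal L_\lambda^\infty:e^{-\beta x}H^2(\mathbb R)\to e^{-\beta x}L^2(\mathbb R)$ is invertible. By (4.4), the operator $\mathcal P=1_{x>a}(\mathcal L_\lambda-\mathcal L_\lambda^\infty)$ is small for large $a$. We can thus solve $(\mathcal L_\lambda^\infty+\mathcal P)v_i=-\mathcal Pe^{-\mu_ix}$.

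The functions $\varphi_i=e^{-\mu_ix}+v_i$ satisfy $\mathcal L_\lambda\varphi_i=0$ for $x>a$, and they are independent there. Indeed, if $\sum c_i\varphi_i=0$ on $(a,\infty)$, then $\mathcal L^\infty_\lambda\sum c_iv_i=0$. Hence $\sum c_iv_i=0$, and so $c_1=c_2=0$. Extend the two solutions from $(a,\infty)$ to $\mathbb R_+$. A nontrivial combination of them vanishes at $x=0$. ∎

*Proof of Theorem 2.5(1).* Let $P(z)=1+k^2$ with $z\notin\mathbb R$ and $k>0$. Apply Lemma 6.2 with $\mu_1=\pm ik$ and $\lambda=\mu_1z$, choosing the sign so that $\operatorname{Re}\lambda>0$. ∎

*Proof of Proposition 3.2(a).* By (4.3), the integral in (2.1) has $L^2_s$ norm at most $C|\lambda|^{-1}\|\varphi'\|_s$. Lemma 4.2 then gives $\Lambda$ such that

$$\mathcal L_\lambda\text{ is invertible with uniformly bounded inverse for }\lambda\in\Sigma,\ |\lambda|\ge\Lambda.\tag{6.7}$$

Thus $\gamma_*<\infty$. If $\operatorname{Re}\lambda>\gamma_*$, Lemma 6.2 shows that $\mu_\lambda$ is the only zero of $\Delta$ in the closed right half-plane. So (6.1) holds with $\iota=0$ and $c=c(\lambda)$. By Lemma 6.1, $\mathcal L_\lambda$ is injective and

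$$\|\varphi\|_{H^2_s}\le C_\lambda\big(\|\mathcal L_\lambda\varphi\|_s+\|\varphi\|_{H^1(0,a)}\big).$$

Hence $\mathcal L_\lambda$ is semi-Fredholm. It depends analytically on $\lambda$, so its index is constant [8]. By (6.7) the index is zero. The assertions follow. ∎

### 6.2. Estimates up to the imaginary axis

In this subsection we assume the Penrose condition, so (6.1) holds with $\iota=1$ uniformly on $\Sigma$. We also allow the wall to be at any point $b\ge0$, and take norms over $(b,\infty)$. Up to translation, this is the problem with wall potential $\Phi^s(b)$. Note that (6.7) is uniform in $b$.

**Lemma 6.3.** *Let $B=1$ and $0<p<7/2$. There are $\lambda_0\in(0,1)$ and $C$ such that*

$$\|\omega\varphi'\|_p+\|\omega\varphi\|_{p-1}\le C\|\omega\mathcal L_\lambda\varphi\|_{p+1}$$

*whenever $\lambda\in\Sigma$, $|\lambda|\le\lambda_0$, $b\ge0$, $\varphi\in H^2_{p+3}(b,\infty)$ and $\varphi(b)=0$.*

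*Proof.* If not, there is a sequence with $\lambda\to0$ along which the left side equals $1$ and $\|\omega\mathcal L_\lambda\varphi\|_{p+1}\to0$. By (6.2) with $s=p+3$, we eventually have $\kappa b<M$. Put

$$y=\kappa(1+x),\qquad y_n=\kappa(1+b),\qquad u_n(y)=\kappa^{1/2-p}\varphi(x).$$

We may assume that $y_n\to y_0\in[0,M]$ and $\lambda/|\lambda|\to\hat\lambda$. With $L^2$ norms in $y$, we have

$$\|(1+y^3)y^pu_n'\|+\|(1+y^3)y^{p-1}u_n\|=1,\tag{6.8}$$

$$u_n''-\kappa^{-2}Wu_n=H_n:=\frac\lambda{|\lambda|}\int_y^\infty A_\lambda u_n\,dy'+s_n,\qquad\|(1+y^3)y^{p+1}s_n\|\to0 .$$

By (6.8), $\int_y^\infty y'^{\,p+1}|u_n|\,dy'\le C\langle y\rangle^{-1/2}$. Moreover $A_\lambda\to c_0$ boundedly, and $\kappa^{-2}W\to12/y^2$ locally uniformly for $y>0$. A subsequence of $u_n$ therefore converges in $C^1_{\rm loc}(y_0,\infty)$ to a solution of

$$(u''-12y^{-2}u)'=-c_0\hat\lambda u .$$

This is the KdV equation linearized at a rational solution, and it is solved by squared eigenfunctions (cf. [13]). Direct substitution shows that a basis of solutions is

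$$e^{-\nu y}y^{-3}(2+\nu y)(4+2\nu y+\nu^2y^2),\qquad\nu^3=c_0\hat\lambda .$$

Square integrability at infinity leaves only the root with $|\arg\nu|\le\pi/6$. The corresponding solution has no zero on $y>0$, and it behaves like $8y^{-3}$ at the origin. On the other hand, $u(y_0)=0$ if $y_0>0$, and $y^{p-1}u\in L^2(0,1)$ if $y_0=0$. Since $p<7/2$, we conclude that $u=0$.

By dominated convergence, $y^{p+1}H_n\to0$ in $L^2(y_n,2M)$. Let $g_n(y)=\kappa^{-3}g(x)$ and $\mathcal J=g_nu_n'-g_n'u_n$. Then

$$\mathcal J'=g_nH_n,\qquad u_n=g_n\int_{y_n}^y\mathcal Jg_n^{-2}\,dy'.$$

By (4.1) and the two Hardy inequalities, we have on $(y_n,2M)$

$$\|y^pu_n'\|+\|y^{p-1}u_n\|\le C\|y^{p+3}\mathcal J\|\le C\|y^{p+1}H_n\|+C|\mathcal J(2M)|\to0 .$$

By (6.2), the part of (6.8) over $y>2M$ is at most $o(1)+C|u_n(2M)|$, which also tends to zero. This contradicts (6.8). ∎

*Proof of Theorem 2.5(2).* Fix one sheath. By (6.2), $\lambda$ is not an eigenvalue for the wall $b$ if $b\ge M/\kappa$. If $B=1$, Lemma 6.3 excludes $|\lambda|\le\lambda_0$ for every $b$. So there is no eigenvalue for large $b$, that is, for small wall potential. ∎

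**Lemma 6.4.** *Let $p>0$, $b_n\to b$, and $\Sigma\ni\lambda_n\to\lambda$, with $\lambda\ne0$ if $B=1$. Suppose that $\varphi_n\in H^2_{p+3}(b_n,\infty)$ and*

$$\varphi_n(b_n)=0,\qquad\|\omega\varphi_n\|_p+\|\omega\varphi_n'\|_p=1,\qquad\|\omega\mathcal L_{\lambda_n}\varphi_n\|_{p+1}\to0,$$

*where $\omega$ is formed with $\lambda_n$. Then $\lambda\neq0$, and $\lambda$ is an eigenvalue for the wall $b$.*

*Proof.* The integral term in (4.2) is bounded pointwise by $C|\lambda_n|^{1/2}$. Hence $\varphi_n$ is locally bounded in $H^2$. A subsequence converges locally in $C^1$ to a solution $\varphi\in H^2$ of $\mathcal L_\lambda\varphi=0$ with $\varphi(b)=0$. By (6.2) with $s=p$ and $s=p+3$, the limit is not zero.

If $\lambda=0$, then $\varphi''=W\varphi$. The Wronskian of $\varphi$ and $g$ is constant and integrable, so $\varphi$ is a multiple of $g$. This contradicts $\varphi(b)=0$. Thus $\lambda\ne0$, and $\varphi$ is rapidly decreasing by Lemma 6.1. ∎

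*Proof of Proposition 3.2(b).* Spectral stability implies the Penrose condition by Theorem 2.5(1). Use (6.7) for large $\lambda$, Lemma 6.3 for small $\lambda$ when $B=1$, and Lemma 6.4 for the remaining values. ∎

**Lemma 6.5.** *If the sheath is not spectrally stable, then there is a purely imaginary eigenvalue for some wall $b\ge0$.*

*Proof.* The set of walls having an eigenvalue is bounded by Theorem 2.5(2). It is closed by (6.7) and Lemmas 6.3 and 6.4. Let $b$ be its maximum, and suppose that it has an eigenvalue $\lambda_*$ with $\operatorname{Re}\lambda_*>0$. Write $\mathcal L^b_\lambda$ for the operator translated to $\mathbb R_+$.

Under the Penrose condition, (6.1) also holds with $\iota=0$ whenever $\operatorname{Re}\lambda>0$. As in the proof of Proposition 3.2(a), $\mathcal L^b_\lambda$ is then an analytic Fredholm family that is invertible for large $\lambda$. It is therefore invertible on a small circle about $\lambda_*$.

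For $b'>b$, the operator $\mathcal L^{b'}_\lambda$ is invertible on the whole disc. It converges to $\mathcal L^b_\lambda$ in norm as $b'\downarrow b$, uniformly on the disc. By the maximum principle, its inverse at $\lambda_*$ remains bounded. This is a contradiction. ∎

## 7. A Priori Estimate on the Stability

### 7.1. The nonlinear remainder

Let $\phi$ be defined for $t\le T$, with the regularity of Proposition 3.1 and with $\langle x\rangle^4Y$ small. The time-dependent form of (2.1) is

$$\mathcal L\phi=\phi_{xx}+n_e'(\Phi^s)\phi-\mathcal N\phi_x,\qquad
\mathcal Nv=\int\frac{\bar G'(E)}{w(x,E)}\int_x^\infty v(t-\tau,y)\,dy\,dE .$$

For $E\ge r^2/4$, parametrize the backward characteristic through $(t,x,E)$ by its position $y\ge x$:

$$\partial_y\mathsf t=-1/w(y,\mathsf E),\qquad\partial_y\mathsf E=\phi_x(\mathsf t,y),\qquad(\mathsf t,\mathsf E)|_{y=x}=(t,E).\tag{7.1}$$

The map $(t,E)\mapsto(\mathsf t,\mathsf E)$ preserves area. Define

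$$d=\int_x^\infty\phi_x(\mathsf t,y)\,dy,\qquad\Theta(t,x)=\sup_E\int_x^\infty(|\phi_x|+\langle y\rangle|\phi_{xt}|)(\mathsf t,y)\,dy .$$

The variational equations are $\partial_y\delta\mathsf t=w^{-3}\delta\mathsf E$ and $\partial_y\delta\mathsf E=\phi_{xt}\delta\mathsf t$. Since $\Theta$ is small, integrating them gives

$$|\mathsf E-E|+|\partial_E\mathsf E-1|+\langle x\rangle|\partial_t\mathsf E|+\frac{\langle x\rangle}{\langle y\rangle}|\partial_t\mathsf t-1|\le C\Theta.\tag{7.2}$$

Let $F^\sharp=G(E+d,\xi')$ for $\xi_1<0$ and $E\ge r^2/4$, and let $F^\sharp=0$ elsewhere. The quantity $E+d=\mathsf E(\infty)$ is constant on characteristics. Hence $F^\sharp$ solves the Vlasov equation with potential $\Phi^s+\phi$.

**Lemma 7.1.** *For $j=0,1$, the remainder $R=\int(F^\sharp-F^s)\,d\xi-\mathcal N\phi_x$ satisfies*

$$|\partial_t^jR|\le C\Theta\int_{r^2/4}^\infty\langle E\rangle^{-2}\int_x^\infty\frac{\langle y\rangle}{\langle x\rangle}\,|(\partial_t^j\phi_x)(\mathsf t,y)|\,dy\,dE .$$

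*Proof.* With $H(E)=\bar G'(E)/w(x,E)$, we have $R=R_1+R_2$, where

$$R_1=\int\frac{\bar G(E+d)-\bar G(E)-\bar G'(E)d}{w(x,E)}\,dE,$$

$$R_2=\int_x^\infty\!\!\int H(E)\big[\phi_x(\mathsf t,y)-\phi_x(t-\tau,y)\big]\,dE\,dy .$$

The first term satisfies $|\partial_t^jR_1|\le C\Theta\int\langle E\rangle^{-2}|\partial_t^jd|\,dE$, and (7.2) gives the required bound.

For $R_2$ we change variables, which avoids a loss of derivatives. Fix $t,x,y$ and define $\tilde E$ by $\tau(x,y,\tilde E)=t-\mathsf t(y)$. By monotonicity, $\tilde E$ lies between the extreme values of $\mathsf E$ on $[x,y]$. Therefore $|\tilde E-E|\le C\Theta$, and

$$\partial_E\tilde E=\frac{\int_x^yw(z,\mathsf E)^{-3}\,\partial_E\mathsf E\,dz}{\int_x^yw(z,\tilde E)^{-3}\,dz}=1+O(\Theta).$$

For any bounded continuous $v$ we thus have

$$\int H(E)\big[v(\mathsf t)-v(t-\tau)\big]\,dE=\int\big[H(E)-H(\tilde E)\partial_E\tilde E\big]v(\mathsf t)\,dE .$$

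The bracket on the right is $O(\Theta\langle E\rangle^{-2})$. Take $v=\partial_t^j\phi_x(\cdot,y)$. For $j=1$ there is one further term, $H\phi_{xt}(\mathsf t,y)(\partial_t\mathsf t-1)$, which is controlled by (7.2). ∎

Suppose now that $\phi$ is the potential of a solution for $t\ge0$. Then $h=F-F^\sharp$ is constant on characteristics, and for $t\ge0$

$$\mathcal L\phi=\int h\,d\xi+R+R_e,\qquad R_e=n_e(\Phi^s)+n_e'(\Phi^s)\phi-n_e(\Phi^s+\phi).\tag{7.3}$$

Here $|\partial_t^jR_e|\le C|\phi||\partial_t^j\phi|$ for $j=0,1$. We extend a function $u$ from $t\ge0$ to $t<0$ by

$$u(t)=\chi(t)\big(u(0)+tu_t(0)\big),\tag{7.4}$$

where $\chi$ is smooth, equals $1$ near $0$, and vanishes for $t\le-1$.

### 7.2. Proof of Proposition 3.3

Extend $\phi$ by (7.4) and put $S=\mathcal L\phi$. Let $[v]_s$ be the norm of $L^2(-1,T;L^2_s)$, and set

$$\mathcal X=\sum_{j=0}^1[\ell^3\partial_t^j\phi_x]_{1/4+3j},\qquad\mathcal S=\sum_{j=0}^1[\ell^3\partial_t^jS]_{5/4+3j}.$$

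Both quantities are finite by Proposition 3.1.

*First step: $\mathcal X\le C\mathcal S$.* We claim that for $p=1/4$ and $p=13/4$,

$$\sum_{j=0}^1[\partial_t^j\phi_x]_{p+3j}\le C\sum_{j=0}^1[\partial_t^j\mathcal L\phi]_{p+1+3j}.\tag{7.5}$$

Extend $S$ by even reflection about $T$, and denote the Laplace transform in time by a hat. By Proposition 3.2 and the Paley–Wiener theorem, $\mathcal L_\lambda^{-1}\hat S$ is the transform of a function $u$ that satisfies the bound claimed for $\phi$. The function $\mathcal L(\phi1_{t\le T})-S$ is supported in $t\ge T$, and $\mathcal L_\lambda^{-1}$ is bounded and analytic for $\operatorname{Re}\lambda\ge1$. Hence $u=\phi$ for $t\le T$, which proves (7.5).

The same estimate applies to $(2+t)\phi$. We have $\mathcal L((2+t)\phi)=(2+t)S+\mathcal N_1\phi_x$, where $\mathcal N_1$ is $\mathcal N$ with the additional factor $\tau\le Cy$. Hardy's inequality gives

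$$[\partial_t^j\mathcal N_1\phi_x]_{5/4+3j}\le C[\partial_t^j\phi_x]_{13/4+3j}.$$

Use (7.5) with $p=13/4$ for $\phi$, and then with $p=1/4$ for $(2+t)\phi$. This yields $\mathcal X\le C\mathcal S$.

*Second step: $\mathcal S\le C\varepsilon+C\delta\mathcal X$.* On $[-1,0]$ we have $|S|+|S_t|\le C\varepsilon\langle x\rangle^{-9}$. Since $F^\sharp(-1)=F^s$, estimate (5.1) gives $|h(0)|_1\le C\varepsilon$.

A characteristic in the support of $h$ has speed at least $r_0/2$ for $t\ge0$. If it passes through $(t,x)$, it starts at time zero from a point $y_0\ge x+r_0t/2$. Up to $y_0$, it satisfies (7.1) and (7.2) with $C\delta$ in place of $\Theta$. Thus the $t$-derivative of its starting point is $O(\langle\xi\rangle\langle y_0\rangle)$, and

$$\langle\xi\rangle^6|h|+\langle\xi\rangle^5|\partial_th|\le C\varepsilon(1+t+x)^{-9}.\tag{7.6}$$

The interval $[-1,0]$ and the term $\int h\,d\xi$ therefore contribute at most $C\varepsilon$ to $\mathcal S$.

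If $\mathsf t\ge-1$, then $\ell(\mathsf t,y)\ge c(\ell(t,x)+y)$. Hence $\Theta\le C\delta\ell^{-2}$. For fixed $x$ and $y$, the Schwarz inequality and preservation of area give

$$\Big\|\int\langle E\rangle^{-2}|v(\mathsf t)|\,dE\Big\|_{L^2(-\infty,T)}\le C\|v\|_{L^2(-\infty,T)} .$$

By Lemma 7.1 and Hardy's inequality,

$$[\ell^3\partial_t^jR]_{5/4+3j}\le C\delta[\ell\,\partial_t^j\phi_x]_{9/4+3j}\le C\delta\mathcal X .$$

The same bound holds for $R_e$, because $|\partial_t^jR_e|\le C\delta\ell^{-2}\int_x^\infty|\partial_t^j\phi_x|\,dy$. By (7.3), this completes the second step. For small $\delta$ we obtain $\mathcal X\le C\varepsilon$.

*Third step: pointwise bounds.* Let $\mathcal M(y)=\sup_{-1\le t\le T}\ell^3|\phi_x|(t,y)$. Since $\partial_t\ell^3=1$,

$$\mathcal M^2\le2\|\ell^3\phi_x\|_{L^2_t}\big(\|\ell^3\phi_{xt}\|_{L^2_t}+\|\phi_x\|_{L^2_t}\big).$$

Hence $\|\mathcal M\|_{3/2}\le C\mathcal X$, and

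$$\ell^3|d|\le C\int_x^\infty\mathcal M\,dy\le C\varepsilon\langle x\rangle^{-1}.$$

Now $|f|\le|h|+C\langle\xi\rangle^{-6}|d|$, so (7.6) gives the bound on $f$. The bound on $Y$ follows from (4.5) with $\varpi=\langle x\rangle\ell^3$. ∎

## 8. A Priori Estimate on the Instability

*Proof of Proposition 3.4.* By (4.5),

$$\sup_x\langle x\rangle^4Y\le C_1\varepsilon e^{\gamma t}+C\sup_{x,\xi}\langle x\rangle^4\langle\xi\rangle^6|f-\varepsilon f^1| .$$

Take $C_*=2C_1$. Since $\eta_0$ may be chosen small, it suffices to prove the bound on $f-\varepsilon f^1$. The constants below may depend on $C_*$.

Let $\tilde\phi=\phi-\varepsilon\phi^1$. By Lemma 4.2, the functions $\tilde\phi(0)$ and $\tilde\phi_t(0)$, together with two $x$-derivatives, are $O(\varepsilon^2\langle x\rangle^{-10})$. Extend $\tilde\phi$ by (7.4), and set $\phi=\varepsilon\phi^1+\tilde\phi$ for $t<0$. Then

$$\Theta\le C\varepsilon e^{\gamma t}\langle x\rangle^{-2},\qquad|\mathsf t-(t-\tau)|\le C\varepsilon e^{\gamma t}y .$$

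Since $\varphi$ is rapidly decreasing, it follows that

$$|d-\varepsilon d^1|\le\int_x^\infty|\tilde\phi_x(\mathsf t,y)|\,dy+C\varepsilon^2e^{2\gamma t}\langle x\rangle^{-9}.\tag{8.1}$$

At $t=0$, this and (3.3) give $|h|\le C\varepsilon^2\langle x\rangle^{-9}\langle\xi\rangle^{-6}$. The bound persists for $t>0$ by transport.

We have $\mathcal L\phi^1=0$. Using (7.3) and Lemma 7.1 for $t\ge0$, and (7.4) for $t<0$, we obtain

$$|\mathcal L\tilde\phi|\le C\varepsilon^2e^{2\gamma t}\langle x\rangle^{-5}\quad\text{on }[-1,T].$$

Choose $\sigma\in(\gamma_*,2\gamma)$. Proposition 3.2(a) and the Paley–Wiener argument used for (7.5) give

$$\|e^{-\sigma t'}\tilde\phi\|_{L^2(-1,t;H^2_4)}\le C\|e^{-\sigma t'}\mathcal L\tilde\phi\|_{L^2(-1,t;L^2_4)}\le C\varepsilon^2e^{(2\gamma-\sigma)t}.$$

Since $dy=-w\,d\mathsf t$, the integral in (8.1) is at most

$$C\langle\xi\rangle\langle x\rangle^{-4}\int_{-1}^t\|\tilde\phi\|_{H^2_4}\,dt'\le C\langle\xi\rangle\langle x\rangle^{-4}\varepsilon^2e^{2\gamma t}.$$

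Finally, $|f-\varepsilon f^1|\le|h|+C\langle\xi\rangle^{-7}(|d-\varepsilon d^1|+\Theta^2)$. This proves the proposition. ∎

## 9. Cold Sheaths of Large Amplitude

We now prove Theorem 2.5(3). A dot denotes $-\partial_x$, the derivative toward the wall. We abbreviate $\Phi=\Phi^s(x)$ and $n_e=e^{-\Phi}$. Since $B=1$, the measure $(2E)^{-3/2}\bar G\,dE$ is a probability measure. Let $\mathbb E$ and $\|\cdot\|$ denote its mean and its $L^2$ norm.

Let $\varphi$ be an eigenfunction with purely imaginary eigenvalue $\lambda$. Put $\beta=(2E)^{3/2}w^{-3}$ and

$$Q=\int_x^\infty n_e\varphi\,dy,\qquad K=\int_x^\infty e^{-\lambda\tau}\dot\varphi\,dy,\qquad J=\int_x^\infty e^{-\lambda\tau}\beta K\,dy .$$

We have $\partial_EK=\lambda(2E)^{-3/2}J$. After an integration by parts in $E$, the integral in (2.1) equals $-\mathbb E\dot J$. The eigenvalue equation becomes

$$\dot\varphi=Q-\mathbb EJ,\qquad\dot Q=n_e\varphi,\qquad\dot K=-\frac\lambda wK+\dot\varphi,\qquad\dot J=-\frac\lambda wJ+\beta K.\tag{9.1}$$

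Differentiation and the decay at infinity give

$$\operatorname{Im}(\varphi\bar Q)=\operatorname{Im}\mathbb E(K\bar J).\tag{9.2}$$

This is a form of the kinetic power theorem for beams [7]. We also have

$$(\operatorname{Re}\varphi\bar Q)^{\boldsymbol\cdot}=|Q|^2-\operatorname{Re}(\bar Q\,\mathbb EJ)+n_e|\varphi|^2.\tag{9.3}$$

The next lemma turns (9.2) into an invariant region.

**Lemma 9.1.** *Let $\alpha_1,\alpha_2$ be scalar and $a_1,a_2$ be $L^2$-valued $C^1$ functions on an interval. Suppose that*

$$\operatorname{Re}(\alpha_1\bar\alpha_2)>0,\qquad\|a_2\|<|\alpha_2|,\qquad\operatorname{Im}(\alpha_1\bar\alpha_2)=\operatorname{Im}\mathbb E(a_1\bar a_2),$$

*and that, for a continuous function $k>0$,*

$$(|\alpha_1|^2-\|a_1\|^2)^{\boldsymbol\cdot}=k\operatorname{Re}\big[(\alpha_1-\mathbb Ea_1)\overline{(\alpha_2-\mathbb Ea_2)}\big].\tag{9.4}$$

*Then the inequality $\|a_1\|\le|\alpha_1|$ propagates toward the wall.*

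*Proof.* Suppose first that $\|a_1\|=|\alpha_1|$. Put $u=\mathbb Ea_1/\alpha_1$ and $v=\overline{\mathbb Ea_2/\alpha_2}$. Then

$$\alpha_1\bar\alpha_2-\mathbb E(a_1\bar a_2)=\alpha_1\bar\alpha_2(1-uv-\zeta),\qquad|\zeta|^2\le(1-|u|^2)(1-|v|^2).$$

By the hypotheses, the left side is real and positive. If $u\ne1$, then

$$\operatorname{Re}\frac{1-uv-\zeta}{(1-u)(1-v)}\ge\frac{1-|u|^2}{2|1-u|^2}+\frac{1-|v|^2}{2|1-v|^2}-\frac{|\zeta|}{|1-u||1-v|}\ge0 .$$

It follows that $\operatorname{Re}[\alpha_1\bar\alpha_2(1-u)(1-v)]\ge0$, and this is also true if $u=1$. So the right side of (9.4) is nonnegative.

Where $\theta=\|a_1\|/|\alpha_1|$ is slightly larger than $1$, apply this inequality to $(a_1/\theta,\theta a_2)$. The right side of (9.4) is then at least $-C(\theta-1)$. Gronwall's inequality completes the proof. ∎

**Lemma 9.2.** *There is an absolute constant $\Phi_1>0$ such that, for small $\delta$,*

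$$\|K\|\le|\varphi|,\qquad\|J\|<\Big(1-\frac\Phi4\Big)|Q|,\qquad\operatorname{Re}\frac\varphi Q>\frac{\sqrt\Phi}4\qquad\text{wherever }\Phi\le\Phi_1.$$

*In particular, $\varphi$ has no zero in this region.*

*Proof.* Put $\varrho=1-\Phi/4$ and $Z=\varphi/Q$. On the support of $\bar G$, the energy $E$ is close to $1/2$, and so $V'''(0)$ is close to $2$. By Taylor expansion we can choose $\Phi_1<1$ such that

$$g\le\Phi^{3/2},\qquad\beta/\varrho-n_e\le-\tfrac32\Phi\qquad\text{for }\Phi\le\Phi_1 .$$

By (6.3), as $x\to\infty$ we have $Z\to\mu_\lambda$, $K/\varphi\to\vartheta$ and $J/Q\to\vartheta^2$, where

$$\vartheta=\frac{\sqrt{2E}}{\sqrt{2E}+\lambda/\mu_\lambda},\qquad|\vartheta|<1 .$$

So the three inequalities hold for large $x$.

Move toward the wall. While the two strict inequalities hold, $|Q|$ increases. The first inequality then persists by Lemma 9.1, applied to $(\alpha_1,\alpha_2,a_1,a_2)=(\varphi,Q,K,J)$. Consider the first point at which a strict inequality fails.

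If $\operatorname{Re}Z=\sqrt\Phi/4$ there, then

$$\operatorname{Re}\dot Z\ge1-\varrho-(\operatorname{Re}Z)^2=\tfrac3{16}\Phi>(\sqrt\Phi/4)^{\boldsymbol\cdot}.$$

This is impossible at a first point of contact.

Suppose instead that $\|J\|=\varrho|Q|$. By (9.2) and the triangle inequality in $\mathbb R^2$,

$$(\mathbb E|\operatorname{Re}K\bar J|)^2+(\operatorname{Im}\varphi\bar Q)^2\le\varrho^2|\varphi Q|^2 .$$

Thus $\mathbb E|\operatorname{Re}K\bar J|\le\varrho\operatorname{Re}\varphi\bar Q$, and

$$\Big(\log\frac{\|J\|}{|Q|}\Big)^{\boldsymbol\cdot}\le\Big(\frac{\max\beta}\varrho-n_e\Big)\operatorname{Re}Z\le-\tfrac38\Phi^{3/2}<(\log\varrho)^{\boldsymbol\cdot}.$$

This is impossible as well. ∎

*Proof of Theorem 2.5(3).* Suppose that the assertion fails along a sequence of end states with $\delta\to0$. By Lemmas 6.5 and 9.2, there are purely imaginary eigenvalues $\lambda_n$ at wall potentials in $(\Phi_1,\Phi_b]$.

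Translate so that $\Phi=\Phi_1$ at $x=0$, and normalize $\varphi_n(0)=1$. The walls then lie in a bounded subset of $x\le0$. The sheaths converge locally uniformly to the cold sheath, for which

$$\dot\Phi=g,\qquad\dot g=\rho-n_e,\qquad\rho=(1+2\Phi)^{-1/2},\qquad n_e<\rho<1 .$$

By Lemma 9.2 and (9.3), $Q_n$ is bounded on $x\ge0$ and $\varphi_n$ is bounded in $L^2(\mathbb R_+)$. Using (9.1), we see that $|\varphi_n|+|Q_n|+\|K_n\|+\|J_n\|$ is bounded on $x\ge0$. Since $\operatorname{Re}\lambda_n=0$, Gronwall's inequality extends this bound up to the wall.

After extraction, $\varphi_n$ and $Q_n$ converge locally uniformly. The limit satisfies $\varphi\in L^2(\mathbb R_+)$ and $\varphi(0)=1$, and it vanishes at the limiting wall. We show that this is impossible.

*Case 1: $|\lambda_n|\to\infty$.* Since $J_n=\lambda_n^{-1}w(\beta K_n-\dot J_n)$, the mean $\mathbb EJ_n$ tends weakly to zero. In the limit, (9.3) shows that $\operatorname{Re}\varphi\bar Q$ increases strictly from a nonnegative value at $x=0$. So $\varphi$ has no zero in $x\le0$.

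In the remaining cases $\lambda_n\to\lambda$. The means $\mathbb EK_n$ and $\mathbb EJ_n$ then converge along a subsequence to scalar functions $K$ and $J$. The limit solves (9.1) with $1/w=\rho$ and $\beta=\rho^3$, and $|K|\le|\varphi|$ on $x\ge0$.

*Case 2: $\lambda=0$.* The function $\varphi-K$ is constant and square integrable, so $K=\varphi$. Hence $\varphi''=W\varphi$, and $\varphi\in L^2$ is a nonzero multiple of $g$. It has no zero.

*Case 3: $\lambda\ne0$.* The coefficients of the limiting system converge at the rate $O(x^{-2})$ as $x\to\infty$. The characteristic equation for $e^{-\mu x}$ is

$$(1-\mu^2)(\lambda+\mu)^2=\mu^2 .$$

It has two distinct imaginary roots $ik$, given by $\operatorname{Im}\lambda=-k\pm k/\sqrt{1+k^2}$. The proof of Lemma 4.3(a), with $P(z)=(1+z)^{-2}$, gives a root $\mu$ with $\operatorname{Re}\mu>0$ and $\operatorname{Re}(\lambda/\mu)>0$. The fourth root is $-\bar\mu$.

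We use Levinson's theorem [3]: an integrable perturbation of a constant system with distinct eigenvalues has a basis of solutions asymptotic to the unperturbed exponential solutions. Each of these has a nonzero $\varphi$-component. Since $\varphi\in L^2$, our solution is the decaying one. Thus (9.2) holds for it, and as $x\to\infty$,

$$\varphi/Q\to\mu,\qquad K/\varphi\to\vartheta,\qquad J/Q\to\vartheta^2,\qquad\text{where }|\vartheta|=|\mu/(\lambda+\mu)|<1 .$$

Now put $\Pi_e=gQ+n_e\varphi$ and $\Pi_i=gJ+\rho K$. From $\dot n_e=-gn_e$ and $\dot\rho=-g\rho^3$ we obtain

$$\dot\Pi_e=\rho Q-n_eJ,\qquad\dot\Pi_i=-\lambda\rho\Pi_i+\rho Q-n_eJ .$$

We claim that the inequalities

$$\operatorname{Re}\varphi\bar Q>0,\qquad|J|<|Q|,\qquad|\Pi_i|\le|\Pi_e|$$

hold everywhere. They hold for large $x$. While $|J|<|Q|$, the first persists by (9.3). The third then persists by Lemma 9.1, applied to

$$(\alpha_1,\alpha_2,a_1,a_2)=(\Pi_e,\ Q/n_e,\ \Pi_i,\ J/\rho),\qquad k=2\rho n_e .$$

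Consider a first point at which $|J|=|Q|$. There $|\Pi_i\bar J|\le|\Pi_e\bar Q|$. By (9.2) and $\rho>n_e$, we also have $|\operatorname{Im}\Pi_i\bar J|\ge|\operatorname{Im}\Pi_e\bar Q|$. Hence $\operatorname{Re}\Pi_i\bar J\le\operatorname{Re}\Pi_e\bar Q$, that is, $\rho\operatorname{Re}K\bar J\le n_e\operatorname{Re}\varphi\bar Q$. Consequently

$$(|J|^2)^{\boldsymbol\cdot}=2\rho^3\operatorname{Re}K\bar J\le\rho^2(|Q|^2)^{\boldsymbol\cdot}<(|Q|^2)^{\boldsymbol\cdot}.$$

This is impossible at a first point of contact, and the claim follows. So $\varphi$ has no zero in this case either. ∎
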